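# A short count of pairs of lattice paths by intersections

Claude

*Autonomous unpublished manuscript*

Take two walks from $(0,0)$ to $(r,n-r)$, each made of unit steps E and N, and count the vertices that they share, apart from the first and the last. Let $N_k^{n,r}$ be the number of *ordered* pairs of walks for which this count is $k$. For $0\le r\le n$ and $0\le k\le n-2$, Gessel, Goddard, Shur, Wilf and Yen [3] showed that

$$N_k^{n,r}=\frac{2(k+1)}{n-k-1}\sum_{i=0}^{k}\binom ki\binom{n-k+i-1}{r}\binom{n-i-1}{n-r} \tag{1a}$$

and, when $r\ne0$, that

$$N_k^{n,r}=\frac{2(k+1)}{r}\sum_{0\le j\le k/2}(-1)^j\,\frac{\binom kj\binom{k-j}{j}\binom{n-j-2}{r-1}\binom{n-j-1}{r-j-1}}{\binom{n-j-2}{j}}. \tag{1b}$$

They reach (1a) by finding an algebraic generating function, with the help of the Legendre polynomials, and applying Lagrange inversion to it. They then pass to (1b) through an auxiliary double sum and two forms of Vandermonde's theorem.

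Here we will work with just the two polynomials

$$A=(1+x)(1+y),\qquad B=x+y+2xy.$$

The point is that *the pairs with at least $k$ common vertices before the last one are counted by a single coefficient of $A^{n-k}B^k$*, and that this follows by removing the first step of each walk. In section 1 we prove this fact and deduce (1a) by the product rule. In section 2 we get (1b) from the equation $(1-x)(1-y)=1-(x+y-xy)$. These two sections are the whole proof, and the only result quoted in them is the binomial theorem. In particular they use no inversion formula, cycle lemma, reflection principle or previous count of nonintersecting paths. The only symmetry needed is the exchange of the two walkers' names.

In sections 3 and 4 the same coefficient gives the results of [3] for walks whose endpoints are different or free.

## 1. Proof of the formula (1a)

We let the walkers start at different points. A pair of *type* $(n,r,q)$ is an ordered pair of $n$-step walks, both ending at one fixed point, in which the first walk has $r$ steps E and the second has $q$ steps N. The two walks start at the same point if and only if $r+q=n$.

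A *meeting* is a common vertex other than the final one, so a common starting point counts as a meeting. Since the walks have the same length and the same endpoint, they reach any common vertex after the same number of steps. Let $T_k(n,r,q)$ be the number of pairs of type $(n,r,q)$ with *at least* $k$ meetings. It is $0$ if $r$ or $q$ is negative.

**Proposition.** *If $0\le k\le n$ and $r+q\le n$, then*

$$T_k(n,r,q)=[x^ry^q]\,A^{n-k}B^k. \tag{2}$$

**Proof.** For $k=0$ both sides are $\binom nr\binom nq$, and this includes the case $n=0$. Let $k\ge1$, and use induction on $n$. Remove the first step of each walk. According as these steps are EE, NN, EN or NE, the pair $(r,q)$ decreases by $(1,0)$, $(0,1)$, $(1,1)$ or $(0,0)$.

Suppose that $r+q<n$, so the walkers start apart. If $k=n$, both sides of (2) vanish, since there are at most $n-1$ meetings and $B^n$ has no term of degree less than $n$. If $k<n$, then, as the removal loses no meeting,

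$$\begin{aligned}
T_k(n,r,q)&=T_k(n-1,r-1,q)+T_k(n-1,r,q-1)\\
&\qquad+T_k(n-1,r-1,q-1)+T_k(n-1,r,q)\\
&=[x^ry^q]\,(x+y+xy+1)\,A^{n-1-k}B^k,
\end{aligned}$$

which is (2).

Suppose that $r+q=n$, so the walkers start together. Now the removal loses exactly one meeting. Exchanging the two walks preserves the type and the meetings, so as many of our pairs begin with NE as with EN. Hence

$$\begin{aligned}
T_k(n,r,q)&=T_{k-1}(n-1,r-1,q)+T_{k-1}(n-1,r,q-1)+2\,T_{k-1}(n-1,r-1,q-1)\\
&=[x^ry^q]\,(x+y+2xy)\,A^{n-k}B^{k-1},
\end{aligned}$$

which is again (2). ∎

For the rest of this section and the next, put $q=n-r$ and $m=n-k-1\ge1$, and write $T_h$ for $T_h(n,r,q)$. The starting point is one of the meetings, so

$$N_k^{n,r}=T_{k+1}-T_{k+2}.$$

The operator $\theta=x\,\partial/\partial x+y\,\partial/\partial y$ multiplies each monomial by its degree. Thus $\theta A=B$ and $\theta B=B+2xy$, and by the product rule

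$$\theta(A^mB^{k+1})=mA^{m-1}B^{k+2}+(k+1)A^mB^{k+1}+2(k+1)\,xy\,A^mB^k.$$

Taking the coefficient of $x^ry^q$ and using (2), we get

$$nT_{k+1}=mT_{k+2}+(k+1)T_{k+1}+2(k+1)\,[x^{r-1}y^{q-1}]\,A^mB^k,$$

that is,

$$N_k^{n,r}=\frac{2(k+1)}{m}\,[x^{r-1}y^{q-1}]\,A^mB^k. \tag{3}$$

Finally, $B=x(1+y)+y(1+x)$, so

$$A^mB^k=\sum_{i+j=k}\binom ki x^iy^j(1+x)^{m+j}(1+y)^{m+i}. \tag{4}$$

Since $\binom{m+j}{r-1-i}=\binom{m+j}{q}$ and $\binom{m+i}{q-1-j}=\binom{m+i}{r}$, equation (3) becomes

$$N_k^{n,r}=\frac{2(k+1)}{m}\sum_{i+j=k}\binom ki\binom{m+i}{r}\binom{m+j}{q}, \tag{5}$$

and this is (1a).

Reading two walks simultaneously, as one walk with four kinds of steps, is a standard device; see for instance section 5 of [3]. The Proposition is an analogue for two walkers of the classical fact that $2^k\binom{2n-k}{n}$ closed $\pm1$ walks of length $2n$ return to $0$ at least $k$ times (cf. Feller [1], chapter III).

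## 2. From (1a) to (1b)

We use the convention that $1/t!=0$ when $t$ is a negative integer.

**Theorem 1** ([3], Theorem 1). *For $1\le r\le n$ and $0\le k\le n-2$, the right sides of (1a) and (1b) are equal.*

**Proof.** Apply the binomial series $m!\,(1-z)^{-m-1}=\sum_{t\ge0}(m+t)!\,z^t/t!$ to both sides of

$$\frac{m!}{(1-x)^{m+1}(1-y)^{m+1}}=\frac{m!}{\bigl(1-(x+y-xy)\bigr)^{m+1}},$$

and keep the terms of degree $k$. On the right, the term $(-xy)^j(x+y)^{t-j}$ has degree $k$ when $t=k-j$, and then $m+t=n-j-1$. So

$$\frac1{m!}\sum_{i+j=k}\frac{(m+i)!\,(m+j)!}{i!\,j!}\,x^iy^j=\sum_{0\le j\le k/2}(-1)^j\frac{(n-j-1)!}{j!\,(k-2j)!}\,(xy)^j(x+y)^{k-2j}. \tag{6}$$

Multiply by $(x+y)^{m-1}$ and take the coefficient of $x^{r-1}y^{q-1}$. The result is

$$\frac1m\sum_{i+j=k}\frac{(m+i)!\,(m+j)!}{i!\,j!\,(r-1-i)!\,(q-1-j)!}=\sum_{0\le j\le k/2}(-1)^j\frac{(n-j-1)!\,(n-2j-2)!}{j!\,(k-2j)!\,(r-1-j)!\,(q-1-j)!}.$$

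After multiplication by $2\,(k+1)!/(r!\,q!)$, the two sides are, term for term, the right sides of (5) and (1b) written out in factorials. ∎

The identity (6) is classical. It equates the two usual expansions of the Gegenbauer polynomial $C_k^{(m+1)}$.

## 3. Walks with different endpoints

Let two walks start at the origin and end at $(r,n-r)$ and $(s,n-s)$ respectively, where $0\le r\le s\le n$. Following [3], write $M_{r,s}^{n,k}$ for the number of such pairs with exactly $k$ common vertices other than the origin.

**Theorem 2.** *For $0\le k\le n-1$ we have*

$$M_{r,s}^{n,k}=[x^ry^{n-s}]\,(1-xy)\,A^{n-k-1}B^k. \tag{7}$$

**Proof.** Give the picture a half turn and traverse the walks backwards. The pairs become those of type $(n,r,n-s)$ with exactly $k$ meetings. Their number is $T_k(n,r,n-s)-T_{k+1}(n,r,n-s)$. Now use (2) and $A-B=1-xy$. ∎

Expanding (7) by means of (4) gives

$$M_{r,s}^{n,k}=\sum_{i=0}^k\binom ki\left[\binom{n-k+i-1}{s-1}\binom{n-i-1}{n-r-1}-\binom{n-k+i-1}{s}\binom{n-i-1}{n-r}\right].$$

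For $r<s$ this is Theorem 5 of Gessel and Shur [4], who derive it from the generating function of [3] by Lagrange inversion. They also apply the operator $\theta$ to that generating function, for another purpose. The values in the Proposition can therefore be recovered by summing known formulas. What is offered here is their direct proof, from which those formulas follow.

A second expansion of (7) gives the double sum whose proof is outlined in [3].

**Corollary** ([3], Theorem 2). *For $r\le s$ and $0\le k\le n-1$,*

$$\begin{aligned}
M_{r,s}^{n,k}={}&2\sum_{t,j}(-1)^j\,\frac{s-j-r+1+2t}{n-1-j-2t}\binom{k}{2t+1}\binom{k-1-2t}{j}\binom{n-1-j-2t}{s-j}\binom{n-1-j-2t}{r-1-2t}\\
&+\frac{s-r}{n-k}\sum_{j=0}^k\binom kj\binom{n-k}{r-j}\binom{n-k}{s-j},
\end{aligned}$$

*where the first sum is over $t,j\ge0$ with $2t+j\le k-1$.*

**Proof.** Since $B=(A-1)+xy$ and $x+y=(A-1)-xy$, the binomial theorem gives

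$$B^k=2\sum_{t,j}(-1)^j\binom k{2t+1}\binom{k-1-2t}{j}(xy)^{2t+1}A^{k-1-2t-j}+\sum_{j=0}^k\binom kj x^jy^{k-j}.$$

Substitute this in (7), and evaluate each term by

$$[x^ay^b]\,(1-xy)A^{\ell-1}=\binom{\ell-1}{a}\binom{\ell-1}{b}-\binom{\ell-1}{a-1}\binom{\ell-1}{b-1}=\frac{\ell-a-b}{\ell}\binom{\ell}{a}\binom{\ell}{\ell-b},$$

which holds for $\ell\ge1$. In the first sum $\ell=n-1-j-2t$ and $a=r-1-2t$. In the second $\ell=n-k$ and $a=r-j$. In both, $\ell-b=s-j$. ∎

## 4. Concluding remarks

The relation $N_1^{n,r}=2N_0^{n,r}$ for $n\ge3$, proved by a bijection in [3], can be read off from (3). It is the coefficient of $x^{r-1}y^{n-r-1}$ in the equation $\theta A^{n-1}=(n-1)A^{n-2}B$.

Suppose next that the endpoints are free, and let $k\le n-1$. To count the ordered pairs of $n$-step walks from the origin with exactly $k$ further common vertices, we add the coefficients of $(1-xy)A^{n-k-1}B^k$, taking those of degree $n$ once and those of lower degree twice. So we put $y=x$, multiply by $1+2x+2x^2+\cdots=(1+x)/(1-x)$, and obtain

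$$[x^n]\,(2x)^k(1+x)^{2n-k}=2^k\binom{2n-k}{n}.$$

For $k=n$ the walks coincide and the same formula holds. This is Theorem 3 of [3].

The problem is also the subject of a paper of Fulmek [2], whose approach, as I recall it, is bijective. I have not been able to consult its text, so the comparisons made above are with [3] and [4] only.
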